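# Contact of a rigid body with the wall in a compressible viscous fluid: contact law, detachment and Archimedes' principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a convex rigid body moving under gravity in a container filled with a compressible viscous fluid, with no-slip conditions and adiabatic exponent $\gamma>3/2$. The known global weak solutions obey no law of motion while the body touches the wall, so a heavy ball may hang from the ceiling forever. First, for all data of finite energy, we construct global weak solutions which satisfy a contact law: the body rolls without slipping, and the wall can push but cannot pull. Next, we show that in every such solution a heavy ball released from the ceiling detaches at once. We then determine the large-time behaviour. In particular, the height of a ball converges to the level given by Archimedes' principle. Finally, we show that no weak solution lets a body land on a flat face. The proofs adapt a test function introduced by Trifunović for elastic plates.

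## 1. The model

The container $\Omega\subset\{x_3>0\}\subset\mathbb R^3$ is a bounded convex domain with smooth boundary. The body is a compact convex set $B_0$ with smooth boundary, constant density $\rho_B>0$, mass $m$ and centre of mass at the origin. For a position $q=(\xi,\mathbb O)\in\mathbb R^3\times SO(3)$ with $\xi+\mathbb OB_0\subset\overline\Omega$, we write
$$B=\xi+\mathbb OB_0,\qquad \mathcal F=\Omega\setminus B,\qquad h=\operatorname{dist}(B,\partial\Omega).$$
Except in Theorem 2.4, we assume that the body is more curved than the wall. Precisely, there are radii $0<r<R$ such that
$$\begin{aligned}&\text{at each point of }\partial B_0,\text{ a tangent ball of radius } r\text{ contains }B_0,\\ &\text{at each point of }\partial\Omega,\text{ a tangent ball of radius } R\text{ lies in }\overline\Omega.\end{aligned}\tag{1.1}$$

The density $\rho$ and the velocity $\mathbf u$ of the fluid satisfy, in $\mathcal F(t)$,
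$$\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\qquad \partial_t(\rho\mathbf u)+\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=\operatorname{div}\mathbb S(\nabla\mathbf u)-g\rho\,\mathbf e_3,\tag{1.2}$$
where $g>0$, $p=\rho^\gamma$ with $\gamma>3/2$, and
$$\mathbb S(\nabla\mathbf u)=\mu\big(\nabla\mathbf u+\nabla^T\mathbf u-\tfrac23\operatorname{div}\mathbf u\,\mathbb I\big)+\lambda\operatorname{div}\mathbf u\,\mathbb I,\qquad \mu>0,\ \lambda\ge0 .$$
We put $\nu=\frac43\mu+\lambda$. With $\omega$ denoting the angular velocity, the no-slip conditions read
$$\mathbf u=0\ \text{ on }\partial\Omega,\qquad \mathbf u=\mathbf U:=\dot\xi+\omega\times(x-\xi)\ \text{ on }\partial B(t).\tag{1.3}$$
As long as $h>0$, the body obeys Newton's laws
$$m\ddot\xi=\int_{\partial B}(\mathbb S-p\mathbb I)\mathbf N-mg\,\mathbf e_3,\qquad \frac{d}{dt}(\mathbb J\omega)=\int_{\partial B}(x-\xi)\times(\mathbb S-p\mathbb I)\mathbf N,\tag{1.4}$$
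where $\mathbf N$ is the outer normal of $B$ and $\mathbb J$ is the inertia tensor.

## 2. Weak formulation and main results

We extend $\mathbf u$ by $\mathbf U$ and $\rho$ by zero to $B$, and both by zero outside $\Omega$. The total density is $\varrho=\rho+\rho_B1_B$, and $|\dot q|=|\dot\xi|+|\omega|$. A vector field is called *rigid* if it has the form $\mathbf a+\mathbf b\times x$.

The data are a position $q_0$, with contact allowed, a density $\rho_0$ and a momentum $\mathbf m_0$ such that
$$\begin{aligned}&0\le\rho_0\in L^\gamma(\Omega),\quad \rho_0=0\text{ on }B(q_0),\quad M:=\textstyle\int_\Omega\rho_0>0,\\ &|\mathbf m_0|^2/\varrho_0\in L^1(\Omega),\quad \mathbf m_0\text{ is rigid on }B(q_0).\end{aligned}\tag{2.1}$$
We start with the notion of solution introduced by Feireisl [7].

**Definition 2.1 (Weak solution).** A triple $(\rho,\mathbf u,q)$ is a weak solution if:

1. $q$ is Lipschitz, $q(0)=q_0$ and $B(t)\subset\overline\Omega$. Moreover, $\mathbf u\in L^2(0,\infty;H^1_0(\Omega))$, $0\le\rho\in L^\infty(0,\infty;L^\gamma)\cap C([0,\infty);L^1)$ and $\rho(0)=\rho_0$, while $\mathbf u=\mathbf U$ and $\rho=0$ on $B(t)$.
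2. The continuity equation holds in $(0,\infty)\times\mathbb R^3$ in the sense of distributions and in the renormalized sense.
3. For all $\boldsymbol\varphi\in C_c^\infty([0,\infty)\times\Omega)$ which are rigid in $x$ on a neighbourhood of $\{(t,x):x\in B(t)\}$,
$$\int_0^\infty\!\!\int_\Omega\big(\varrho\mathbf u\cdot\partial_t\boldsymbol\varphi+\varrho\mathbf u\otimes\mathbf u:\nabla\boldsymbol\varphi+p\operatorname{div}\boldsymbol\varphi-\mathbb S(\nabla\mathbf u):\nabla\boldsymbol\varphi-g\varrho\varphi_3\big)+\int_\Omega\mathbf m_0\cdot\boldsymbol\varphi(0)=0.\tag{2.2}$$
4. With $E=\int_\Omega\big(\frac12\varrho|\mathbf u|^2+\frac{\rho^\gamma}{\gamma-1}+g\varrho x_3\big)$ and $E_0$ the energy of the data, for a.a. $t$,
$$E(t)+\int_0^t\!\!\int_\Omega\mathbb S(\nabla\mathbf u):\nabla\mathbf u\le E_0.\tag{2.3}$$

At a time of contact, every test function in (2.2) vanishes on $B$, so both laws (1.4) are lost. To see the effect, define for each position $q$ the hydrostatic density $\bar\rho_q$ on $\Omega$ and the displaced mass $m_q$ by
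$$\tfrac{\gamma}{\gamma-1}\bar\rho_q^{\,\gamma-1}=(c_q-gx_3)_+,\qquad\int_{\mathcal F}\bar\rho_q=M,\qquad m_q=\int_B\bar\rho_q.\tag{2.4}$$
The second condition determines $c_q$, which depends continuously on $q$. For *every* position with $h=0$, the state $\rho=\bar\rho_q1_{\mathcal F}$, $\mathbf u=0$ is a weak solution, however heavy the body is. We now formulate a law which excludes such sticking.

Fix a smooth function $d$ on $\overline\Omega$ which is positive in $\Omega$ and equals the distance to $\partial\Omega$ near the wall. Let $d_B$ be the distance to $B$, and set
$$H=d+d_B,\qquad \zeta=\frac dH,\qquad \Lambda(q)=\int_{\partial B}\ln d\;dS.\tag{2.5}$$
Thus $H$ measures the local width of the gap, $\zeta=0$ on the wall and $\zeta=1$ on the body.

By Lemma A.1, there is $h_1>0$ with the following property. If $h\le h_1$, the body has a unique point $x_B$ closest to the wall, $x_B$ and $\mathbf n:=\nabla d(x_B)$ depend smoothly on $q$, and in $\overline{\mathcal F}$
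$$h+|x-x_B|^2\le CH,\tag{2.6}$$
$$|\nabla d-\mathbf n|+|\nabla d_B+\mathbf n|\le C\sqrt H.\tag{2.7}$$
The function $\Lambda$ is bounded and continuous, including at contact.

A *test pair* consists of Lipschitz functions $\alpha\ge0$ and $\boldsymbol\beta\in\mathbb R^3$ of time, with compact support in $\{t\ge0:h(t)<h_1\}$. It generates the fields
$$\boldsymbol\psi=\alpha\mathbf n+\boldsymbol\beta\times(x-x_B),\qquad\mathbf w=\zeta\boldsymbol\psi.\tag{2.8}$$
These are the virtual motions in which the body rolls and lifts off. At contact, $\zeta\mathbf n$ does not belong to $H^1$. However, for $h>0$, Lemma A.2 gives
$$\int_{\mathcal F}\mathbb S(\nabla\mathbf u):\nabla\mathbf w=\nu\alpha\frac{d}{dt}\Lambda(q)+\mathcal V[\mathbf w].\tag{2.9}$$
Here, with $\mathbb A=2\mu\,\mathbf n\otimes\mathbf n+(\lambda-\frac23\mu)\mathbb I$,
$$\mathcal V[\mathbf w]=\int_{\mathcal F}\mathbb S(\nabla\mathbf u):\Big(\nabla\mathbf w-\alpha\frac{\mathbf n\otimes\mathbf n}H\Big)+\alpha\int_{\mathcal F}\frac{\mathbb A\mathbf u\cdot\nabla H}{H^2}-\alpha\int_{\partial B}\frac{\mathbf u\cdot(\mathbb A\mathbf N+\nu\nabla d)}d ,\tag{2.10}$$
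and this expression remains finite at contact. We write $u_n=\mathbf u\cdot\mathbf n$ and
$$I[\mathbf w]=\rho\mathbf u\cdot\partial_t\mathbf w+\rho\mathbf u\otimes\mathbf u:\nabla\mathbf w+p\operatorname{div}\mathbf w,\qquad Y=\int_{\mathcal F}\frac{p+\rho u_n^2}{H}.$$

**Definition 2.2 (Admissible solution).** A weak solution is admissible if $Y$ is locally integrable on $\{t\ge0:h(t)<h_1\}$ and the following contact inequality holds for every test pair:
$$\begin{aligned}\mathcal C(\alpha,\boldsymbol\beta):={}&\int_0^\infty\Big(\int_{\mathcal F}I[\mathbf w]+\int_B\rho_B\mathbf u\cdot\partial_t\boldsymbol\psi-g\int_\Omega\varrho w_3+\nu\dot\alpha\Lambda(q)-\mathcal V[\mathbf w]\Big)dt\\&+\int_\Omega\mathbf m_0\cdot\mathbf w(0)+\nu\alpha(0)\Lambda(q_0)\le0.\end{aligned}\tag{2.11}$$

**Remark 2.1.** (1) The integrals in (2.11) converge absolutely by (4.4) below. If the pair is supported in $\{h>0\}$, then $\mathcal C=0$ for every weak solution, by (2.9) and Lemma A.3. So (2.11) adds information only at contact.

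(2) Replacing $\boldsymbol\beta$ by $-\boldsymbol\beta$ gives $\mathcal C(0,\boldsymbol\beta)=0$. This is the balance of angular momentum about the contact point. Next, $-\mathcal C(\alpha,0)=\int\alpha\,d\mathcal R$ for a measure $\mathcal R\ge0$ supported in $\{h=0\}$, which is the normal reaction of the wall. Finally, $\mathbf U(x_B)=0$ at a.a. times of contact, by (A.3). Together these relations are a unilateral contact law with rolling without slipping.

The first result shows that this law can always be fulfilled.

**Theorem 2.1 (Global existence).** *Let $\gamma>3/2$ and assume (1.1). For all data satisfying (2.1), there exists an admissible solution on $(0,\infty)$.*

The second result concerns the ball hanging from the ceiling. The stationary state with the data below is a weak solution, so the theorem also shows that Definition 2.1 alone does not give uniqueness.

**Theorem 2.2 (Detachment from the ceiling).** *Let $B_0$ be a ball and let $q_0$ be a highest position. Assume $\rho_0=\bar\rho_{q_0}1_{\mathcal F}$, $\mathbf m_0=0$ and $m>m_{q_0}$. Then for every admissible solution there are $c,C,t_0>0$ such that*
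$$ct^2\le h(t)\le Ct^2\qquad\text{for all }t\in[0,t_0].$$

The third result treats arbitrary data. The power of gravity and buoyancy on a rigid field $\boldsymbol\psi$ is
$$W_q(\boldsymbol\psi)=-g\int_B(\rho_B-\bar\rho_q)\,\psi_3 .$$
We call $q$ an *equilibrium* in either of the following cases:

- $h>0$ and $W_q$ vanishes on all rigid fields;
- $h=0$, $W_q(\mathbf n)\le0$ and $W_q(\boldsymbol\beta\times(x-x_B))=0$ for all $\boldsymbol\beta$.

**Theorem 2.3 (Large-time behaviour).** *Let $(\rho,\mathbf u,q)$ be any admissible solution. Then:*

1. *Every limit point of $q(t)$ as $t\to\infty$ is an equilibrium, and*
$$\int_t^{t+1}\Big(\|\mathbf u\|_{H^1}^2+\int_{\mathcal F}|\rho-\bar\rho_q|^\gamma\Big)\to0 .$$
2. *If $m>m_q$ for all positions, then $h(t)\to0$. Moreover, the body eventually stays at a positive distance from each compact part of the wall on which the inner normal has a negative third component.*
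3. *If $B_0$ is a ball, then $\xi_3(t)$ converges to a height which depends on the data only through $M$. It is the lowest height if $m\ge m_q$ there, the highest if $m\le m_q$ there, and otherwise the unique height at which $m=m_q$.*

Detachment is possible because $\Lambda$ is finite at contact. The last result shows that positions with $\Lambda=-\infty$ cannot be reached. It holds for every weak solution and does not use (1.1).

**Theorem 2.4 (No flat landing).** *Let $B_0$ be any smooth convex body and $\Omega\subset\{x_3>0\}$ any smooth bounded domain. Consider a weak solution with $h>0$ on $[0,T)$. Suppose that, for some $r_0>0$ and all $t<T$, the part of the wall within distance $r_0$ of $B(t)$ lies in $\{x_3=0\}$. Then, with $C$ independent of $T$,*
$$\int_{\partial B(t)}|\ln d|\,dS\le C(1+t)\qquad\text{for }t<T .$$
*In particular, if $T<\infty$, contact at time $T$ can occur only on a set of zero area. If the body moves by translation and $\ln(x_3-\min_Bx_3)\notin L^1(\partial B)$, then $h(T)>0$.*

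The last condition holds for bodies with a flat lower face. It also holds for the strictly convex tip $x_3=e^{-1/(x_1^2+x_2^2)}$.

## 3. Literature review and discussion

For incompressible fluids with no-slip conditions, a disk or a ball does not reach a flat wall in finite time [12, 13]. Weak solutions allowing contact were constructed in [19]. Starovoitov showed that the velocity of a body is constrained at contact [20], and gave an example of non-uniqueness driven by a singular force [21]. The large-time behaviour of a body in an incompressible fluid was studied in [9].

For compressible fluids, weak solutions up to the first collision were obtained by Desjardins and Esteban [5], and global ones by Feireisl [7]. Feireisl also pointed out that his formulation admits a ball attached to the ceiling. Strong solutions for small data [3], their feedback stabilization [18] and weak–strong uniqueness [15] are known away from contact.

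Jin, Nečasová, Oschmann and Roy [14] proved collision for rough bodies when $\gamma>3$. Their no-collision result uses a control force; see also the survey [17]. Formal lubrication theory predicts that compressibility can cause contact of smooth bodies [2]. To our knowledge, no earlier work provides a contact law for this system, proves detachment of a rigid body under gravity, or identifies the large-time limit for arbitrary data.

The closest work is that of Trifunović [22], on an elastic plate $z=\eta$ above a compressible fluid with $\gamma>3$. He tested the momentum equation with $(z/\eta)\mathbf e_z$. He observed that the singular viscous term is then the time derivative of $\int\ln\eta$, while the singular pressure and convective terms have a sign. From this he obtained an inequality valid through contact, and detachment of the plate. That idea is the basis of the present paper: $\zeta\mathbf n$ and $\Lambda$ are our versions of $(z/\eta)\mathbf e_z$ and $\int\ln\eta$.

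Two further points are needed here. The contact point travels along a curved wall, so the rolling fields must be included, and the contact inequality becomes quadratic in the velocity of the body. We therefore prove strong convergence of this velocity at times of contact. Also, the two signed terms absorb all other singular terms, which gives the whole range $\gamma>3/2$.

The compactness of the density follows Lions and Feireisl–Novotný–Petzeltová [8, 10, 16]. The pressure estimate near the boundary is of the type used by Kukučka [1] and in [22]. The time-shift argument in Section 6 is due to Feireisl and Petzeltová [11].

We mention three limitations.

1. **Impacts.** The contact law prescribes no restitution coefficient, and we do not claim uniqueness of admissible solutions.
2. **Collision time.** We do not decide whether a body satisfying (1.1) reaches the wall in finite time. Theorems 2.1–2.3 hold in either case.
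3. **Geometry.** Hypothesis (1.1) excludes several simultaneous contacts. For a ball, convergence of the horizontal position follows only when the limiting height determines it.

## 4. Construction of admissible solutions – proof of Theorem 2.1

### 4.1. The approximate problem

We use the following result [7, Theorem 4.1]. Let $\gamma>3/2$, $T>0$ and $\mathbf f\in L^\infty((0,T)\times\Omega)$, and let the data satisfy (2.1). Then there is a weak solution on $(0,T)$ with the additional force $\varrho\mathbf f$. This means that $\iint\varrho\mathbf f\cdot\boldsymbol\varphi$ is added to the left side of (2.2), and $\int_0^t\!\int\varrho\mathbf f\cdot\mathbf u$ to the right side of (2.3). In [7] the continuity equation is written for $\varrho$, which is equivalent because $1_B$ is transported by $\mathbf u$.

Let $\delta>0$ be small. If $h(q_0)=0$, translate the body by $3\delta\mathbf n$, keep its velocity, and restrict the fluid data to the new fluid domain. The new data have $h\ge2\delta$ and energy $E_0^\delta\to E_0$. We keep the body away from the wall by the $C^{1,1}$ potential
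$$\Pi(q)=\delta^{-3}(2\delta-h)_+^2,$$
whose force is frozen on short time intervals.

Suppose that a solution has been built up to $t_j\le1/\delta$, and that
$$E(t)+\Pi(q(t))+\int_0^{t}\!\!\int_\Omega\mathbb S(\nabla\mathbf u):\nabla\mathbf u\le E_0^\delta+\delta^2t\tag{4.1}$$
holds at $t=t_j$. Then $h(t_j)>\delta$, since otherwise $\Pi\ge1/\delta$. Put $R_j=2\delta^{-3}(2\delta-h(t_j))_+$.

Fix $r_*>0$ such that $B_0$ contains the ball of radius $2r_*$ about the origin. Let $\mathbf f_j$ vanish outside the ball of radius $r_*$ about $\xi(t_j)$. On that ball, let it be the rigid field determined by
$$\int\rho_B\mathbf f_j\cdot\boldsymbol\psi=R_j\,\boldsymbol\psi(x_B(t_j))\cdot\mathbf n(t_j)\qquad\text{for all rigid }\boldsymbol\psi ,$$
with $\mathbf f_j=0$ if $R_j=0$. Solve the problem with the force $\mathbf f_j$ on $(t_j,t_j+\Delta t)$.

The power of this force is at most $C_\delta\sqrt E$. Hence, for $\Delta t$ small depending only on $\delta$ and the data, we have $E\le E_0+3$ and $|q-q(t_j)|\le C\Delta t$ during the step. So $h\ge\delta/2$, and $\mathbf f_j$ acts only on the body. Since $\dot h=\mathbf U(x_B)\cdot\mathbf n$, its power equals $-\frac d{dt}\Pi(q)+O(C_\delta\Delta t)$. For small $\Delta t$, (4.1) therefore persists for a.a. $t$ in the step.

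Choose $t_{j+1}\in(t_j+\Delta t/2,t_j+\Delta t)$ to be such a time which is also a Lebesgue point of $\varrho\mathbf u$ in $L^1(\Omega)$, and restart. After finitely many steps we obtain an approximate solution on $(0,1/\delta)$.

Since $h>0$, Lemma A.3 allows us to test with the field (2.8). The additional force contributes
$$R_j\boldsymbol\psi(x_B(t_j))\cdot\mathbf n(t_j)=R_j\alpha+O(C_\delta\Delta t)(\alpha+|\boldsymbol\beta|),$$
where $R_j\alpha\ge0$. Reducing $\Delta t$ once more and using (2.9), we obtain
$$\mathcal C(\alpha,\boldsymbol\beta)\le\delta\int(\alpha+|\boldsymbol\beta|)\,dt.\tag{4.2}$$

### 4.2. Uniform estimates

The estimates of this subsection hold for the approximate solutions and, with $\delta=0$, for every admissible solution. They are uniform in $\delta$ and in the time interval $J=(\tau,\tau+1)$, where $0\le\tau\le1/\delta-2$.

The energy inequality gives
$$|\dot q|+\int_\Omega(p+\rho|\mathbf u|^2)\le C,\qquad\int\|\nabla\mathbf u\|_{L^2}^2\,dt\le C.\tag{4.3}$$
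Also, $\rho|\mathbf u|^2$ is bounded in $L^1(J;L^{3\gamma/(3+\gamma)})$. As $\gamma>3/2$, interpolation shows that it is bounded in $L^s(J\times\Omega)$ for some $s>1$.

**Estimates in the gap.** By (2.6) and (2.7), we have in $\mathcal F$
$$\nabla\zeta=\frac{\mathbf n}H+O(H^{-1/2}),\qquad|\partial_t\zeta|\le\frac{C|\dot q|}H,\qquad\boldsymbol\psi=\alpha\mathbf n+O(\sqrt H).$$
Since $\nabla\boldsymbol\psi$ is skew, $\mathbf u\otimes\mathbf u:\nabla\mathbf w=(\mathbf u\cdot\boldsymbol\psi)(\mathbf u\cdot\nabla\zeta)$ and $\operatorname{div}\mathbf w=\boldsymbol\psi\cdot\nabla\zeta$. Thus, for a fixed test pair,
$$\Big|I[\mathbf w]-\alpha\frac{p+\rho u_n^2}H\Big|\le C\mathcal Q,\qquad\mathcal Q:=\frac{\rho|u_n|}H+\frac{\rho|u_n||\mathbf u|+\rho|\mathbf u|+p}{\sqrt H}+\rho|\mathbf u|^2.\tag{4.4}$$
For the field $\zeta\mathbf n$, Young's inequality gives
$$I[\zeta\mathbf n]\ge p\operatorname{div}(\zeta\mathbf n)+\frac{\rho u_n^2}{2H}-C\rho|\mathbf u|^2-C|\dot q|^2\frac\rho H,\qquad\operatorname{div}(\zeta\mathbf n)\ge\frac1{2H}-C.\tag{4.5}$$

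Introduce
$$P=\int_\Omega\varrho\mathbf u\cdot\zeta\mathbf n+\nu\Lambda(q),\qquad G=\int_{\mathcal F}I[\zeta\mathbf n]+\int_B\rho_B\mathbf u\cdot\dot{\mathbf n}-g\int_\Omega\varrho\zeta n_3-\mathcal V[\zeta\mathbf n].$$
With $P_0$ computed from the data,
$$\mathcal C(\alpha,0)=\int_0^\infty(\dot\alpha P+\alpha G)\,dt+\alpha(0)P_0.\tag{4.6}$$
In (4.5) we use $C\rho\le p/4+C'$. Together with (4.3) and Lemma A.2, this yields
$$G\ge\tfrac14Y-C-C\|\nabla\mathbf u\|_{L^2}.\tag{4.7}$$

Take $\alpha=\chi(t)\theta(h(t))$. Here $\chi$ is a cut-off equal to $1$ on $J$ and supported in $[\tau-1,\tau+2]$, while $\theta$ is a cut-off equal to $1$ on $[0,h_1/2]$ and supported in $[0,h_1)$. Since $P$ is bounded, (4.2), (4.6) and (4.7) imply
$$\int_{J\cap\{h<h_1\}}Y\,dt\le C.\tag{4.8}$$
At times with $h\ge h_1/2$ this bound is immediate, because $H\ge c$ there.

Let $Z_\varepsilon=\{(t,x):t\in J,\ x\in\mathcal F(t),\ H\le\varepsilon\}$, with $\varepsilon$ small. By (A.1), $|Z_\varepsilon|\le C\varepsilon^2$ and $\iint_{Z_\varepsilon}H^{-1}\le C\varepsilon$. Hölder's inequality and (4.8) give
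$$\iint_{Z_\varepsilon}\frac\rho H\le\Big(\iint_{Z_\varepsilon}\frac pH\Big)^{1/\gamma}\Big(\iint_{Z_\varepsilon}\frac1H\Big)^{1-1/\gamma}\le C\varepsilon^{1-1/\gamma}.$$
The $L^s$ bound gives a similar estimate for $\iint_{Z_\varepsilon}\rho|\mathbf u|^2$. We apply the Cauchy–Schwarz inequality and (4.8) to the mixed terms of $\mathcal Q$, and use $p/\sqrt H\le\sqrt\varepsilon\,p/H$. For some $\sigma>0$, this gives
$$\iint_{Z_\varepsilon}(\mathcal Q+p)\le C\varepsilon^\sigma.\tag{4.9}$$

**Pressure near the boundary.** Fix $\varepsilon$, and let $\eta$ be a cut-off which vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. For small $\kappa>0$, Lemma A.3 allows the test function
$$\boldsymbol\varphi=\chi(t)\,\eta(H/\varepsilon)\,(1-2\zeta)\min\Big\{\frac\zeta\kappa,1,\frac{1-\zeta}\kappa\Big\}\nabla\zeta ,$$
which vanishes on the body. Let $L_\kappa$ be the layer in the fluid where $\min\{\zeta,1-\zeta\}<\kappa$. Its time slices have measure at most $C\kappa$, and $|\nabla\zeta|\ge c$ on it. Therefore
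$$\operatorname{div}\boldsymbol\varphi\ge\frac c\kappa\,\chi\,\eta(H/\varepsilon)1_{L_\kappa}-C_\varepsilon,\qquad|\partial_t\boldsymbol\varphi|+|\nabla\boldsymbol\varphi|\le C_\varepsilon\Big(1+\frac{1_{L_\kappa}}\kappa\Big).$$
The functions $\rho|\mathbf u|^2$, $\rho|\mathbf u|$ and $|\nabla\mathbf u|$ are bounded in some $L^s$ with $s>1$. Hence (2.2) gives, after reducing $\sigma$,
$$\int_J\int_{L_\kappa\cap\{H\ge\varepsilon\}}p\le C_\varepsilon\kappa^\sigma.\tag{4.10}$$

### 4.3. Passing to the limit $\delta\to0$

Let $(\rho_k,\mathbf u_k,q_k)$ correspond to $\delta_k\to0$, and fix $T>0$. Along a diagonal subsequence, $q_k\to q$ uniformly on $[0,T]$, $\mathbf u_k\rightharpoonup\mathbf u$ in $L^2(0,T;H^1_0)$ and $\rho_k\to\rho$ in $C_w([0,T];L^\gamma)$. Clearly $\mathbf u=\mathbf U$ and $\rho=0$ on $B(t)$.

**Step 1: the fluid.** On each cylinder compactly contained in the limiting fluid region, $(\rho_k,\mathbf u_k)$ solves (1.2) for large $k$. We use two facts from the standard theory for $\gamma>3/2$, see [10] and [8, Chapters 5 and 6]. A bar denotes a weak limit, and $T_j$ is the usual smooth concave truncation at level $j$.

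(a) *Local compactness.* For renormalized solutions of (1.2) satisfying the bounds (4.3), the following hold on compact subcylinders, along a subsequence. The densities are bounded in $L^{\gamma+\vartheta}$ for some $\vartheta>0$. Moreover, $\rho_k\mathbf u_k\to\rho\mathbf u$ in $C_w(L^{2\gamma/(\gamma+1)})$, $\rho_k\mathbf u_k\otimes\mathbf u_k\rightharpoonup\rho\mathbf u\otimes\mathbf u$, and
$$\overline{p\,T_j(\rho)}-\overline p\;\overline{T_j(\rho)}=\nu\big(\overline{T_j(\rho)\operatorname{div}\mathbf u}-\overline{T_j(\rho)}\operatorname{div}\mathbf u\big).\tag{4.11}$$

(b) *Strong convergence.* Suppose that the $\rho_k$ are renormalized solutions of the continuity equation with velocities bounded in $L^2(0,T;H^1_0(\Omega))$. If (4.11) holds a.e. in $(0,T)\times\Omega$ and the initial densities converge strongly, then $\rho_k\to\rho$ in $L^1$ and $\rho$ is a renormalized solution.

The local bound in (a), together with (4.3), (4.9) and (4.10), shows that $p_k$ is equi-integrable on $(0,T)\times\Omega$. Identity (4.11) holds in the fluid region by (a), and both sides vanish inside the body. So (b) applies, and
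$$p_k\to p\quad\text{in }L^1((0,T)\times\Omega).\tag{4.12}$$
By the $L^s$ bound, $\rho_k\mathbf u_k\otimes\mathbf u_k$ converges weakly on the whole of $(0,T)\times\Omega$.

We may now pass to the limit in (2.2). Indeed, a fixed test function is rigid near $B_k$ for large $k$. Whenever the additional force acts, $B_k$ meets the neighbourhood of the wall where the test function vanishes, so the test function is zero on $B_k$.

**Step 2: the velocity of the body.** We claim that
$$\dot q_k\to\dot q\quad\text{in }L^2(0,T).\tag{4.13}$$
If $\boldsymbol\psi_k\to\boldsymbol\psi$ uniformly, then $\int_{\mathcal F_k}\rho_k\mathbf u_k\cdot\zeta_k\boldsymbol\psi_k$ converges in $L^2(0,T)$. This follows from (a), the bound on $\rho_k\mathbf u_k$ in $L^\infty(L^{2\gamma/(\gamma+1)})$ and dominated convergence in time. Consequently, on any interval where $\int_\Omega\varrho_k\mathbf u_k\cdot\zeta_k\boldsymbol\psi_k$ is bounded in $W^{1,1}$, the momentum $\int_{B_k}\rho_B\mathbf u_k\cdot\boldsymbol\psi_k$ of the body converges in $L^2$.

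On a compact interval where $h>0$, the momentum equation gives this $W^{1,1}$ bound for each fixed rigid field $\boldsymbol\psi$. The resulting six momenta determine $\dot q_k$. Since $\dot q_k$ is bounded, (4.13) holds on the set $\{h>0\}$.

On a compact interval where $h<h_1$, take $\boldsymbol\psi_k=\boldsymbol\beta_0\times(x-x_{B_k})$ with $\boldsymbol\beta_0$ constant. The $W^{1,1}$ bound follows from (4.2) with $\alpha=0$ and $\boldsymbol\beta=\pm\chi(t)\boldsymbol\beta_0$, together with (4.4), (4.9) and Lemma A.2. Hence the angular momentum
$$\mathbf K_k=\int_{B_k}\rho_B(x-x_{B_k})\times\mathbf u_k$$
converges in $L^2$ on such intervals. On the set $\{h=0\}$ we have $h_k\to0$ uniformly, so (A.3) gives $\mathbf U_k(x_{B_k})\to0$ in $L^2(\{h=0\})$.

A rigid field is determined by its value at $x_B$ and its angular momentum about $x_B$, because the inertia tensor about $x_B$ is positive definite. Thus (4.13) also holds on $\{h=0\}$, which proves the claim. The energy inequality (2.3) now follows from (4.1).

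**Step 3: the contact inequality.** A test pair for the limit is a test pair for the $k$-th approximation when $k$ is large. The terms of $\mathcal C$ involving the data, gravity and $\Lambda$ converge, since $\mathbf w_k\to\mathbf w$ boundedly a.e. and $\Lambda$ is continuous. The integral over the body converges by (4.13).

In (2.10), the coefficients of $\nabla\mathbf u_k$ and $\mathbf u_k/d$ are $O(H_k^{-1/2})$ and converge a.e. By (A.1) they converge strongly in $L^2$. The coefficient in the surface integral is $O(|x-x_{B_k}|^{-1})$, hence equi-integrable. So the term $\mathcal V$ converges as well.

It remains to treat $I$. Let $\eta_k=\eta(H_k/\varepsilon)$. On the support of $\eta_k$, the derivatives of $\mathbf w_k$ are bounded and converge in measure, where (4.13) is used for the time derivative. By Step 1,
$$\iint\eta_kI_k[\mathbf w_k]\to\iint\eta(H/\varepsilon)I[\mathbf w].$$
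The same argument applies to $(p_k+\rho_ku_{k,n}^2)/H_k$. Letting $\varepsilon\to0$, we see that (4.8), and hence (4.9), hold for the limit.

On the rest of the fluid region we discard the nonnegative term in (4.4). Then (4.9) gives
$$\iint(1-\eta_k)I_k[\mathbf w_k]\ge-C\varepsilon^\sigma .$$
Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain $\mathcal C\le\liminf_k\mathcal C_k\le0$. This proves Theorem 2.1. ∎

## 5. Detachment from the ceiling – proof of Theorem 2.2

We first record an identity for an arbitrary position $q$ and a rigid field $\boldsymbol\psi$. The field $\mathbf w=\zeta\boldsymbol\psi$ belongs to $W^{1,1}_0(\Omega)$, even at contact, and is divergence-free on $B$. Since $\nabla\bar\rho_q^{\,\gamma}=-g\bar\rho_q\mathbf e_3$ in $\Omega$, integration by parts gives
$$\int_{\mathcal F}\big(\bar\rho_q^{\,\gamma}\operatorname{div}\mathbf w-g\bar\rho_qw_3\big)-g\int_B\rho_B\psi_3=W_q(\boldsymbol\psi).\tag{5.1}$$

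Now let $\bar\rho=\bar\rho_{q_0}$ and define
$$e=\frac{\rho^\gamma}{\gamma-1}-(c_{q_0}-gx_3)\rho+\bar\rho^{\,\gamma}.$$
This is a strictly convex function of $\rho\ge0$ with minimum $0$ at $\bar\rho$. By conservation of mass,
$$E=\frac12\int_\Omega\varrho|\mathbf u|^2+\int_{\mathcal F}e+\Big(mg\xi_3+\int_B\bar\rho^{\,\gamma}\Big)+\text{const}.$$
For a ball, the bracket is a Lipschitz function of $\xi_3$ alone. So (2.3) gives, for a.a. $t$,
$$\int_\Omega\varrho|\mathbf u|^2+\int_{\mathcal F}e+\int_0^t\|\nabla\mathbf u\|_{L^2}^2\le C|\xi_3(t)-\xi_3(0)|.$$
In particular $|\dot\xi|^2\le C|\xi-\xi(0)|$. Hence $h\le|\xi-\xi(0)|\le Ct^2$, which is the upper bound.

At a highest position $\mathbf n=-\mathbf e_3$, so Taylor's formula gives $h=\xi_3(0)-\xi_3+O(|\xi-\xi(0)|^2)$. Thus, for a.a. small $t$,
$$\int_\Omega\varrho|\mathbf u|^2+\int_{\mathcal F}e+\int_0^t\|\nabla\mathbf u\|_{L^2}^2\le C(h+t^4)\le Ct^2.\tag{5.2}$$

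Letting $\alpha\to1_{[0,t]}$ in (4.6), the contact inequality becomes
$$P(t)-P_0\ge\int_0^tG\qquad\text{for a.a. small }t.\tag{5.3}$$
The ball contributes $m\dot h$ to $P$. Moreover, $\Lambda$ depends only on $\xi$ and is Hölder continuous with exponent $3/4$. By (5.2),
$$P(t)-P_0\le m\dot h+C\sqrt h+Ct^{3/2}.$$

To bound the right side of (5.3), we use (4.5), $|\dot q|^2\le Ct^2$ and $\rho\le1+p$. They give
$$\int_{\mathcal F}I[\zeta\mathbf n]\ge\int_{\mathcal F}p\Big(\operatorname{div}(\zeta\mathbf n)-\frac{Ct^2}H\Big)-Ct^2 .$$
For small $t$, the factor multiplying $p$ is bounded below by a constant. Also, $\int_{\mathcal F}e\to0$ and $p\le C(1+e)$ imply that $p(t)\to\bar\rho^{\,\gamma}1_{\mathcal F(0)}$ in $L^1$, as $t\to0$ outside a null set. Fatou's lemma and (5.1) yield
$$\operatorname*{ess\,liminf}_{t\to0}\big(G+\mathcal V[\zeta\mathbf n]\big)\ge W_{q_0}(-\mathbf e_3)=g(m-m_{q_0})=:2a>0 .$$
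Finally, $\int_0^t|\mathcal V[\zeta\mathbf n]|\le Ct^{3/2}$ by Lemma A.2 and (5.2). Altogether, for some $t_0>0$,
$$m\dot h+C\sqrt h\ge at\qquad\text{for a.a. }t\in(0,t_0).$$

Choose $c>0$ with $2mc+C\sqrt c\le a$. The Lipschitz function $h-ct^2$ vanishes at $t=0$, and its derivative is nonnegative a.e. on the set where it is negative. Hence $h\ge ct^2$ on $[0,t_0]$. ∎

## 6. Large-time behaviour – proof of Theorem 2.3

### 6.1. The limiting states

Let $t_k\to\infty$ and consider the shifts $(\rho_k,\mathbf u_k,q_k)(t)=(\rho,\mathbf u,q)(t_k+t)$ on $(0,1)$. By (2.3), $\mathbf u_k\to0$ in $L^2(0,1;H^1_0)$. Since $|\dot q|\le C\|\nabla\mathbf u\|_{L^2}$, also $\dot q_k\to0$ in $L^2$. Along a subsequence, $q_k$ converges uniformly to a constant position $q_*$, and $\rho_k$ converges weakly to a time-independent density $\rho_*$ of mass $M$.

The estimates of Section 4.2 are uniform in $k$, so $p_k$ is equi-integrable. The right side of (4.11) vanishes, because $\operatorname{div}\mathbf u_k\to0$ strongly. Thus the Young measure $\upsilon$ of $\rho_k$ satisfies, at a.e. point,
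$$\iint(s^\gamma-s'^\gamma)\big(T_j(s)-T_j(s')\big)\,d\upsilon(s)\,d\upsilon(s')=0\qquad\text{for all }j.$$
So $\upsilon$ is a Dirac mass, and $\rho_k\to\rho_*$ in $L^\gamma((0,1)\times\Omega)$. The momentum equation now gives $\nabla\rho_*^\gamma=-g\rho_*\mathbf e_3$ in $\mathcal F(q_*)$.

The body touches the wall in at most one point. Hence, with at most one exception, each horizontal slice of $\mathcal F(q_*)$ is a convex planar domain with a compact convex subset, possibly empty, removed. Such a slice is connected, so $\rho_*$ depends only on $x_3$. Solving the ordinary differential equation and using the mass, we find $\rho_*=\bar\rho_{q_*}1_{\mathcal F(q_*)}$.

If $h(q_*)>0$, we test the momentum equation with $\chi(t)\zeta_k\boldsymbol\psi$, where $\chi\in C_c^\infty(0,1)$ and $\boldsymbol\psi$ is any rigid field. In the limit, (5.1) gives $W_{q_*}(\boldsymbol\psi)=0$.

If $h(q_*)=0$, take a test pair supported in $(0,1)$ and pass to the limit in (2.11) exactly as in Step 3 of Section 4.3. All terms containing the limiting velocity vanish, and $\int\dot\alpha\,\Lambda(q_*)\,dt=0$. By (5.1),
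$$\int_0^1W_{q_*}\big(\alpha\mathbf n+\boldsymbol\beta\times(x-x_B)\big)\,dt\le0 .$$
In both cases $q_*$ is an equilibrium. As the sequence $t_k$ was arbitrary, assertion 1 follows.

### 6.2. Heavy bodies and balls

For a constant field $\mathbf a$, we have $W_q(\mathbf a)=-g(m-m_q)a_3$. If $m>m_q$ for all positions, every equilibrium therefore has $h=0$ and $n_3\ge0$. Assertion 2 follows from assertion 1 and the compactness of the set of positions.

For a ball, $c_q$ and $m_q$ depend only on the height $z=\xi_3$; write them as $c(z)$ and $m(z)$. By symmetry, $W_q(\boldsymbol\psi)=-g(m-m(z))\psi_3(\xi)$. The values at $\xi$ of the rolling fields span the plane orthogonal to $\mathbf n$. So at an equilibrium, one of the following holds:

- $m=m(z)$;
- $h=0$, $\mathbf n=\mathbf e_3$ and $m>m(z)$;
- $h=0$, $\mathbf n=-\mathbf e_3$ and $m<m(z)$.

By convexity of $\Omega$, the second case occurs only at the lowest height, and the third only at the highest.

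It remains to show that exactly one height qualifies. Let $z<z'$ and keep the hydrostatic profile with constant $c(z)$. Raising the ball from $z$ to $z'$ does not increase the displaced mass, and strictly decreases it if $m(z)>0$. The mass outside the ball is then at least $M$, so $c(z')\le c(z)$. Consequently $m(z')\le m(z)$, with strict inequality if $m(z)>0$.

Since $m(z)$ is continuous and $m>0$, the three alternatives select exactly the height described in assertion 3. All limit points of $\xi_3(t)$ are equal to it. ∎

## 7. No flat landing – proof of Theorem 2.4

We first verify (2.7) with $\mathbf n=\mathbf e_3$. It suffices to consider points $x\in\mathcal F$ where $H$ is small. At such a point the nearest part of the wall is flat, so $d=x_3$ and $\nabla d=\mathbf e_3$.

Let $y\in\partial B$ be the point closest to $x$. Then $y_3\le H$ and $\nabla d_B(x)=\mathbf N(y)$. The body contains a ball of a fixed radius $r_1$ tangent at $y$, and this ball lies above $\{x_3=0\}$. Thus $y_3-r_1N_3(y)\ge r_1$, which gives
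$$|\mathbf N(y)+\mathbf e_3|^2=2(1+N_3(y))\le2H/r_1 .$$
This proves (2.7).

For the field $\zeta\mathbf e_3$, Lemma A.2 and the estimates (4.5) and (4.7) use only (2.7) and the energy bounds. Since $h>0$ on $[0,T)$, Lemma A.3 allows this field in (2.2). For a.a. $t<T$ we obtain
$$P(t)-P_0=\int_0^tG\ge-C(1+t).$$
The momentum term in $P$ is bounded, so $\Lambda(q(t))\ge-C(1+t)$. By continuity this holds for all $t<T$. As $\ln d$ is bounded above, the asserted estimate follows.

If $T<\infty$, Fatou's lemma gives $\ln d\in L^1(\partial B(T))$. At contact, $d=x_3-\min_Bx_3$ near the contact set, which proves the remaining statements. ∎

## Appendix A. Some technical results

**Lemma A.1.** *Assume (1.1). There is $h_1>0$ such that, for $h\le h_1$, the point $x_B$ is unique, $x_B$, $\mathbf n$ and $h$ are smooth functions of $q$, and (2.6) and (2.7) hold. Moreover,*
$$|\{x\in\mathcal F:H\le\varepsilon\}|\le C\varepsilon^2,\qquad\int_{\mathcal F}H^{-s}\le C_s\quad(s<2),\tag{A.1}$$
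*and $\Lambda$ is Hölder continuous with exponent $3/4$ on the set of all positions.*

*Proof.* Take $h_1<(R-r)/2$ so small that $d$ is the distance function within distance $2h_1$ of the wall. Let $x_B$ be any closest point and $\mathbf n=\nabla d(x_B)$. Then $\mathbf N(x_B)=-\mathbf n$.

By (1.1), $B$ lies in the ball of radius $r$ about $c_1=x_B+r\mathbf n$. Likewise, $\overline\Omega$ contains the ball of radius $R$ about $c_2=c_1+b\mathbf n$, where $b=R-r-h$. For $x=c_1+s\mathbf v\in\overline\Omega$ with $s\ge0$ and $|\mathbf v|=1$,
$$|x-c_2|^2=(s+b)^2-sb|\mathbf v+\mathbf n|^2 .$$
Therefore
$$\operatorname{dist}(x,\partial\Omega)\ge R-|x-c_2|\ge h+r-s+\frac{sb}{2(s+b)}|\mathbf v+\mathbf n|^2,\qquad d_B(x)\ge(s-r)_+ .$$
Since $x-x_B=s(\mathbf v+\mathbf n)+(r-s)\mathbf n$, these inequalities imply (2.6).

On $\partial B$ we have $s\le r$, and they give $\operatorname{dist}(x,\partial\Omega)\ge h+c|x-x_B|^2$. The minimum is thus unique and nondegenerate. The implicit function theorem yields the smooth dependence on $q$.

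The gradients of $d$ and $d_B$ are Lipschitz on $\overline{\mathcal F}$ and equal $\mathbf n$ and $-\mathbf n$ at $x_B$. So (2.7) follows from (2.6). The set $\{H\le\varepsilon\}$ lies within distance $C\varepsilon$ of the wall and within distance $C\sqrt\varepsilon$ of $x_B$, which gives (A.1).

Finally, $\int_{\partial B}d^{-3/4}\le C$ by (2.6). The last assertion follows from $|\ln a-\ln a'|\le C|a-a'|^{3/4}(a^{-3/4}+a'^{-3/4})$. ∎

**Lemma A.2.** *Suppose that (2.7) holds for a unit vector $\mathbf n$, and that either $h>0$ or (1.1) holds. Let $\mathbf u\in H^1_0(\Omega)$ equal $\mathbf U$ on $B$. Then*
$$\int_{\mathcal F}\frac1H\le C,\qquad\int_{\partial B}\frac{|\mathbf u|^2}d\le C\|\nabla\mathbf u\|_{L^2}^2,\qquad|\mathcal V[\zeta\mathbf n]|\le C\|\nabla\mathbf u\|_{L^2},\tag{A.2}$$
*and (2.9) holds for $\mathbf w=\zeta\mathbf n$ when $h>0$. Under (1.1), identity (2.9) extends to all fields (2.8), with $|\mathcal V[\mathbf w]|\le C(\alpha+|\boldsymbol\beta|)\|\nabla\mathbf u\|_{L^2}$. Moreover, under (1.1) and for $h\le h_1$,*
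$$|\mathbf U(x_B)|^2\le\frac{C}{\ln(2+1/h)}\|\nabla\mathbf u\|_{L^2}^2,\tag{A.3}$$
*where the right side is read as zero if $h=0$.*

*Proof.* By (2.7), $|\nabla H|\le C\sqrt H$ and $\nabla\zeta=\mathbf n/H+O(H^{-1/2})$. If $h>0$, then $\int_{\mathcal F}\mathbf n\cdot\nabla\zeta=-\int_{\partial B}\mathbf n\cdot\mathbf N=0$. Hence $\int_{\mathcal F}H^{-1}\le C\int_{\mathcal F}H^{-1/2}$, and the first bound follows from the Cauchy–Schwarz inequality. If $h=0$, it follows from (A.1).

Hardy's inequality gives $\|\mathbf u/H\|_{L^2}\le\|\mathbf u/d\|_{L^2}\le C\|\nabla\mathbf u\|_{L^2}$. For $\kappa>0$, therefore,
$$-\int_{\partial B}\frac{|\mathbf u|^2\,\mathbf n\cdot\mathbf N}{d+\kappa}=\int_{\mathcal F}\mathbf n\cdot\nabla\frac{|\mathbf u|^2}{H+\kappa}\le C\|\nabla\mathbf u\|_{L^2}^2 .$$
On $\partial B$ we have $-\mathbf n\cdot\mathbf N=1-\frac12|\mathbf n+\mathbf N|^2\ge1-Cd$. Letting $\kappa\to0$ proves the second bound.

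Next, $\mathbb S(\nabla\mathbf u):\mathbf n\otimes\mathbf n=\operatorname{div}(\mathbb A\mathbf u)$. For $h>0$, integration by parts gives
$$\int_{\mathcal F}\frac{\operatorname{div}(\mathbb A\mathbf u)}H=\int_{\mathcal F}\frac{\mathbb A\mathbf u\cdot\nabla H}{H^2}-\int_{\partial B}\frac{\mathbf u\cdot\mathbb A\mathbf N}d .$$
Since $\frac d{dt}\Lambda(q)=\int_{\partial B}\mathbf u\cdot\nabla d/d$, this proves (2.9).

We have $\mathbb A\mathbf n=\nu\mathbf n$, so
$$\mathbb A\mathbf N+\nu\nabla d=\mathbb A(\mathbf N+\mathbf n)+\nu(\nabla d-\mathbf n)=O(\sqrt H).$$
Also $\nabla\mathbf w-\alpha\,\mathbf n\otimes\mathbf n/H=O((\alpha+|\boldsymbol\beta|)H^{-1/2})$, where (2.6) is needed only if $\boldsymbol\beta\ne0$. The bounds on $\mathcal V$ follow from the Cauchy–Schwarz inequality, Hardy's inequality and the first two bounds in (A.2).

Finally, $|\mathbf u-\mathbf U(x_B)|^2\le|\omega|^2|x-x_B|^2\le Cd\,\|\nabla\mathbf u\|_{L^2}^2$ on $\partial B$. By (A.2),
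$$|\mathbf U(x_B)|^2\int_{\partial B}\frac1d\le C\|\nabla\mathbf u\|_{L^2}^2 .$$
Since $d\le h+C|x-x_B|^2$ on $\partial B$, the integral is at least $c\ln(2+1/h)$. This proves (A.3). ∎

**Lemma A.3.** *Let $\theta$ be continuous and piecewise smooth on $[0,1]$, with $\theta(0)=0$. Let $\mathbf v$ be a Lipschitz field with compact support in time, such that $H\ge c>0$ on its support. Suppose that $\theta(1)=0$ or that $\mathbf v$ is rigid in $x$. Then (2.2) holds for $\boldsymbol\varphi=\theta(\zeta)\mathbf v$. If $\theta(1)=0$, the field $\mathbf v$ need only be defined on the closure of the fluid region.*

*Proof.* Put $\zeta_\kappa=\min\{1,(\zeta-\kappa)_+/(1-2\kappa)\}$. The Lipschitz field $\theta(\zeta_\kappa)\mathbf v$ vanishes near the wall and is rigid near the body. Mollification in space and time preserves both properties, so (2.2) holds for this field.

As $\kappa\to0$, the field converges uniformly, while its first derivatives stay bounded and converge a.e. All coefficients in (2.2) are locally integrable in time with values in $L^1(\Omega)$. The conclusion follows by dominated convergence. ∎
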